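\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\term}{\mathbf{t}}
\newcommand{\canon}{\mathfrak{c}}
\newcommand{\Term}{\mathtt{Term}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{A short proof of fixed-parameter tractable canonization\\ for graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh that $n$-vertex graphs of treewidth less than $k$ can be canonized in time $2^{\Oh(k^5\log k)}\cdot n^5$. The algorithm is a single memoized recursion, and its analysis rests on two short lemmas about minimum separators. It needs no improved graph, no decomposition along clique separators, no reduction of bag sizes and no group theory.

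The simpler proof also gives better bounds. The running time is $2^{\Oh(k^2\log k)}\cdot n^4$, and the canonical construction term has $\Oh(k^2)$ labels instead of $\Oh(k^4)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\textsc{Graph Isomorphism} asks whether two given graphs differ only in the names of their vertices. The closely related \emph{canonization} problem asks for a copy of the input graph that depends only on its isomorphism class. For general graphs the known isomorphism tests take quasipolynomial time~\cite{Babai16,HJ26}. For graphs of treewidth $k$, Bodlaender~\cite{Bodlaender90} gave a test running in time $n^{\Oh(k)}$ in 1990. Whether $k$ can be removed from the exponent of $n$ stayed open until 2014, when Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS} solved both problems in time $2^{\Oh(k^5\log k)}\cdot n^5$.

Their proof has five stages. It passes to the \emph{improved graph}, in which highly connected pairs of vertices are made adjacent. It splits this graph along clique separators. In each piece it builds isomorphism-invariant tree decompositions with exponentially large bags, using one rule for small adhesions and another for large ones. It then shows that small subsets of these bags suffice to form some tree decomposition. Finally, it searches for such a decomposition by dynamic programming.

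Later work strengthened the theorem in several directions. Elberfeld and Schweitzer~\cite{ES} canonize graphs of bounded treewidth in logarithmic space. Using algorithms for permutation groups, Grohe, Neuen, Schweitzer and Wiebking~\cite{GNSW} test isomorphism in time $2^{k\,\mathrm{polylog}(k)}\cdot n^{\Oh(1)}$ and canonize in time $2^{\Oh(k^2\log k)}\cdot n^{\Oh(1)}$, and Wiebking~\cite{Wiebking} tests isomorphism in time $n^{\mathrm{polylog}(k)}$. All three papers keep the improved graph and the clique separator decomposition, and add further machinery.

\paragraph*{Our results.}
We replace the five stages by one recursion. It yields the three main theorems of~\cite{LPPS}, each with better bounds.

\begin{theorem}\label{thm:iso}
Given a positive integer $k$ and $n$-vertex graphs $G_1,G_2$, in time $2^{\Oh(k^2\log k)}\cdot n^4$ one can either decide whether they are isomorphic, or correctly report that one of them has treewidth at least $k$.
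\end{theorem}

\begin{theorem}\label{thm:graph}
Given a positive integer $k$ and an $n$-vertex graph $G$, in time $2^{\Oh(k^2\log k)}\cdot n^4$ one can either correctly report that $\tw(G)\geq k$, or compute an isomorphism from $G$ to a graph $\canon(G)$ on $\{1,\ldots,n\}$ that depends only on $k$ and the isomorphism class of $G$.
\end{theorem}

Both follow at once from a statement about \emph{construction terms}. These are expressions that build a graph using a bounded number of labels; we recall them in Section~\ref{sec:terms}.

\begin{theorem}\label{thm:term}
Given a positive integer $k$ and an $n$-vertex graph $G$, in time $2^{\Oh(k^2\log k)}\cdot n^4$ one can either correctly report that $\tw(G)\geq k$, or compute a construction term for $G$ with $\Oh(k^2)$ labels and length $\Oh(k^2n)$. The outcome depends only on $k$ and the isomorphism class of $G$.
\end{theorem}

In~\cite{LPPS} the term has $\Oh(k^4)$ labels and length $\Oh(k^4n)$. Our dependence on $k$ matches that of the group-theoretic canonization algorithm of~\cite{GNSW}.

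\paragraph*{Our techniques.}
To encode a connected set $Z$ whose neighbourhood is labelled, we delete a few vertices from $Z$, label them in every possible way, encode the remaining components recursively, and keep the smallest result. The deleted vertices must be chosen invariantly, in such a way that neighbourhoods stay small and few distinct subproblems arise. We do this as follows.

First, we spread a fixed budget $\rho=\Oh(k^2)$ of weight evenly over $N(Z)$, and compute minimum-weight separators between all pairs of disjoint subsets of $N(Z)$. Their parts inside $Z$ are the \emph{cuts} of $Z$. This one definition serves small and large neighbourhoods alike.

Second, we delete the cuts \emph{one at a time}, in an order given by the labels, and compute new cuts only when the old ones are used up. Every step then handles only $\Oh(k^2)$ vertices, so large bags never appear. Different labellings give different orders, but all orders end with the same components, and this keeps the number of subproblems small.

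Third, if $Z$ has no cut, we try every vertex of $Z$. This is the situation for which earlier proofs need the improved graph and its clique separators. We observe that it is enough to \emph{count} such sets $Z$. In a suitable fixed tree decomposition, each of them has its whole neighbourhood in one bag, and it follows that there are at most $k2^kn$ of them. This decomposition is used only in the analysis.

Several ingredients are borrowed. Splitting a neighbourhood by a small separator goes back to Robertson and Seymour~\cite{GM13}, and Otachi and Schweitzer~\cite{OS} showed that a small invariant family of bags suffices for testing isomorphism. Using all extremal minimum separators together is the central idea of~\cite{LPPS}. Our Lemma~\ref{lem:cuts} is a case of the weighted form of their Lemma~3.2 given in~\cite[Section~4]{GNSW}; we include a short direct proof. Boundary labels are also used to order separators in~\cite{GNSW}, and, for counting labelled graphs, by Zou et al.~\cite{Zou}.

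\paragraph*{Organization of the paper.}
Section~\ref{sec:prelims} lists the textbook facts that we use. The two lemmas are proved in Sections~\ref{sec:cuts} and~\ref{sec:stuck}. Section~\ref{sec:canon} gives the algorithm and proves the three theorems, and Section~\ref{sec:conc} closes with two questions.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is the input graph and has $n\geq 1$ vertices. We write $[m]=\{1,\ldots,m\}$ and put
\[
\rho=4k(k+1).
\]
The notation $\Oh_k(\cdot)$ hides a factor $2^{\Oh(k^2\log k)}$. Running times refer to the usual RAM model.

\paragraph*{Regions.}
The \emph{components} of a set $Y\subseteq V(G)$ are the vertex sets of the connected components of $G[Y]$. The \emph{boundary} $N(Y)$ consists of the vertices of $G$ outside $Y$ that have a neighbour in $Y$. A \emph{region} is a nonempty set $Z$ such that $G[Z]$ is connected. As $Z$ is a component of $V(G)\setminus N(Z)$, a region is determined by its boundary and any one of its vertices.

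\paragraph*{Separators.}
Let $H$ be a graph with positive integer vertex weights $w$, and let $L,R\subseteq V(H)$ be disjoint and nonempty. An \emph{$L$--$R$ separator} is a set $P\subseteq V(H)$ that meets every path from $L$ to $R$; it may contain vertices of $L$ and $R$. Among the separators $P$ of minimum weight there is exactly one for which the set of vertices reachable from $L\setminus P$ in $H-P$ is inclusion-wise minimal. We call it the \emph{leftmost} one. The Ford--Fulkerson algorithm finds it with at most $w(L)$ augmentations, each taking linear time~\cite{FF}.

\paragraph*{Tree decompositions.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $\beta(t)\subseteq V(G)$ for every node $t$, such that each edge of $G$ lies in a bag, and for each vertex the nodes whose bags contain it form a nonempty subtree. We have $\tw(G)<k$ if and only if there is such a decomposition with bags of size at most $k$. We use the following standard facts, see e.g.~\cite{Diestel}.

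The two \emph{sides} of an edge $st$ of $T$ are the unions $A$ and $B$ of the bags in the two components of $T-st$. They satisfy $A\cap B=\beta(s)\cap\beta(t)$, and every path from $A$ to $B$ in $G$ meets $A\cap B$. If $\tw(G)<k$, then $G$ has at most $kn$ edges, and it has a tree decomposition with at most $n$ nodes and bags of size at most $k$. By replacing each node with a path of copies of itself, we can make the tree have maximum degree at most $3$, while keeping at most $n$ distinct bags.

\section{Cutting a region}\label{sec:cuts}

\begin{definition}[\bf cuts, stuck regions]\label{def:cuts}
Let $Z$ be a region whose boundary $S$ has at most $\rho$ vertices. Let $w$ give weight $1$ to each vertex of $Z$ and weight $\lfloor\rho/|S|\rfloor$ to each vertex of $S$. For disjoint nonempty $L,R\subseteq S$, let $P_{L,R}$ be the leftmost minimum-weight $L$--$R$ separator in $G[L\cup Z\cup R]$. The \emph{cuts} of $Z$ are the nonempty sets of the form $P_{L,R}\cap Z$, and $W(Z)$ is their union. We call $Z$ \emph{stuck} if it has no cuts.
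\end{definition}

For instance, $Z$ is stuck whenever $|S|\leq 1$. All weights are at least $1$, and $w(P_{L,R})\leq w(L)\leq w(S)\leq\rho$. So each cut has at most $\rho$ vertices. There are at most $3^\rho$ pairs $(L,R)$.

\begin{lemma}\label{lem:cuts}
Let $Z$ be a region with $|N(Z)|\leq\rho$, and let $X_1,\ldots,X_j$ be any cuts of $Z$. Then every component $D$ of $Z\setminus(X_1\cup\dots\cup X_j)$ satisfies $|N(D)|\leq\rho$.
\end{lemma}

\begin{proof}
We show that if $C\subseteq Z$, $P=P_{L,R}$, and $D$ is a component of $C\setminus P$, then $w(N(D))\leq w(N(C))$. Since $w(N(Z))\leq\rho$ and all weights are at least $1$, the lemma then follows by induction on $j$.

Let $H=G[L\cup Z\cup R]$. The component of $H-P$ that contains $D$ misses $L$ or $R$. We will use only that $P$ has minimum weight, so by symmetry assume that it misses $R$. Let $U$ be the set of vertices reachable from $R\setminus P$ in $H-P$. No vertex of $U$ is adjacent to $D$, and hence
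\[
N(D)\subseteq (N(C)\setminus U)\cup(P\cap C).
\]
It thus suffices to prove $w(P\cap C)\leq w(N(C)\cap U)$. This follows from the minimality of $P$ once we know that
\[
P'=(P\setminus C)\cup(N(C)\cap U)
\]
is also an $L$--$R$ separator in $H$. So follow any path from $R$ to $L$ in $H$ up to its first vertex $p\in P$. All earlier vertices lie in $U$. If $p\notin C$, then $p\in P'$. If $p\in C$, then the path, which starts outside $C$, has an earlier vertex in $N(C)$, and this vertex lies in $P'$.
\end{proof}

\section{Counting stuck regions}\label{sec:stuck}

Apart from the bound on the number of edges, the next lemma is our only use of treewidth.

\begin{lemma}\label{lem:stuck}
If $\tw(G)<k$, then $G$ has at most $k2^kn$ stuck regions, and the boundary of each has fewer than $k$ vertices.
\end{lemma}

\begin{proof}
Fix a tree decomposition $(T,\beta)$ of maximum degree at most $3$ with at most $n$ distinct bags, each of size at most $k$. Let $Z$ be a stuck region with boundary $S$. We show that \emph{some bag contains $S$ together with a vertex of $Z$}. Both assertions follow, because $S$ and this vertex determine $Z$.

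We may assume that $S\neq\emptyset$; let $\omega=\lfloor\rho/|S|\rfloor$ be the weight of its vertices. As $G[Z]$ is connected, the nodes whose bags meet $Z$ form a subtree $T'$. Every vertex of $S$ has a neighbour in $Z$, so it occurs in a bag of $T'$.

Take an edge of $T'$, let $A,B$ be its sides in $(T,\beta)$, and put $L=S\setminus B$ and $R=S\setminus A$. We claim that
\begin{equation}\label{eq:light}
\min(|L|,|R|)\leq\lfloor k/\omega\rfloor .
\end{equation}
Suppose that $L$ and $R$ are nonempty, as otherwise this is trivial. The set $A\cap B\cap Z$ is an $L$--$R$ separator in $G[L\cup Z\cup R]$, so $w(P_{L,R})\leq k$. Since $Z$ is stuck, $P_{L,R}$ avoids $Z$. But any vertex of $L$ is joined to any vertex of $R$ by a path with interior in $Z$. Hence $P_{L,R}$ contains all of $L$ or all of $R$, which gives~\eqref{eq:light}.

Direct every edge of $T'$ away from a side that attains the minimum in~\eqref{eq:light}. As $T'$ is a tree, it has a node $t$ with no outgoing edge. A vertex of $S\setminus\beta(t)$ occurs on the far side of one of the at most three edges of $T'$ at $t$, and not on the near side of that edge. Therefore
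\[
|S\setminus\beta(t)|\leq 3\lfloor k/\omega\rfloor .
\]
We use this inequality twice. Since $\omega\geq 1$, it gives $|S|\leq 4k$. Then $\omega\geq k+1$ by the choice of $\rho$, and the same inequality gives $S\subseteq\beta(t)$. Finally, $\beta(t)$ meets $Z$ because $t$ is a node of $T'$.
\end{proof}

\section{Canonization}\label{sec:canon}

\subsection{Construction terms}\label{sec:terms}

We use the terms of~\cite{LPPS}. A term builds a graph in which some vertices carry pairwise distinct labels, by means of five kinds of operators.
\begin{itemize}
\item The \emph{leaf} $\mathfrak{l}$ builds the empty graph.
\item \emph{Introduce}, $\mathfrak{i}_i$, adds an isolated vertex with a label $i$ that is not currently in use.
\item \emph{Forget}, $\mathfrak{f}_i$, removes the label $i$ from its vertex.
\item \emph{Edge}, $\mathfrak{e}_{i,j}$, adds an edge between the nonadjacent vertices labelled $i$ and $j$. We always take $i<j$.
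\item \emph{Join}, $\mathfrak{j}$, applies to two or more graphs that have the same labels in use and no edges between labelled vertices. It takes their disjoint union and identifies equally labelled vertices.
\end{itemize}
The \emph{length} of a term is its number of operators. A \emph{construction term for $G$} builds a graph isomorphic to $G$ with no labels left. We write terms as strings with parentheses and compare them lexicographically. The \emph{sorted join} of several terms is their join with the arguments in nondecreasing order; the sorted join of one term is that term.

\subsection{Computing a canonical term}

For a list $\List$ of vertex sets and a set $D$, let $\List|D$ be the list obtained by intersecting each entry with $D$ and dropping the empty entries.

The procedure $\Term(C,\lambda,\List)$ takes a region $C$ with $|N(C)|\leq\rho$, an injective labelling $\lambda\colon N(C)\to[2\rho]$, and a list $\List$ of nonempty subsets of $C$ that are waiting to be deleted. Let $G_C$ be the graph on $C\cup N(C)$ formed by the edges of $G$ with at least one end in $C$. The procedure returns a term that builds $G_C$ labelled by $\lambda$.

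\medskip
\noindent\textbf{Procedure $\Term(C,\lambda,\List)$.}
\begin{enumerate}
\item\label{st:fill} If $\List$ is empty, replace it by the list of cuts $P_{L,R}\cap C$ of the region $C$, arranged according to a fixed linear order on the pairs $(\lambda(L),\lambda(R))$ of sets of labels.
\item\label{st:choose} If $\List$ is now nonempty, its first entry is the only \emph{choice}. Otherwise $C$ is stuck, and every set $\{v\}$ with $v\in C$ is a choice.
\item\label{st:build} For each choice $X$ and each injective extension $\mu\colon N(C)\cup X\to[2\rho]$ of $\lambda$, form a \emph{candidate} as follows. Consecutive operators of one kind are applied in increasing order of their indices.
\begin{enumerate}
\item For each component $D$ of $C\setminus X$, take $\Term(D,\mu|_{N(D)},\List|D)$ and introduce the labels of $\mu$ that are not in $\mu(N(D))$.
\item Take the sorted join of these terms. If $X=C$, take instead the leaf with all labels of $\mu$ introduced.
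\item Add the edges of $G[N(C)\cup X]$ that have an end in $X$. Then forget the labels in $\mu(X)$.
\end{enumerate}
\item Return the smallest candidate.
\end{enumerate}

The algorithm outputs the sorted join of the terms $\Term(Z,\emptyset,\emptyset)$ over the components $Z$ of $V(G)$. Results are memoized, so each distinct call is evaluated once. The algorithm stops and \emph{rejects}, reporting that $\tw(G)\geq k$, in three cases: $G$ has more than $kn$ edges; Step~\ref{st:choose} finds a stuck region $C$ with $|N(C)|\geq k$; or Step~\ref{st:choose} has found more than $k2^kn$ distinct stuck regions.

\begin{proof}[Proof of Theorem~\ref{thm:term}]
Every rejection is correct, by the edge bound and Lemma~\ref{lem:stuck}. We first determine which calls occur, then count them, and finally check the output and the running time.

A call is \emph{fresh} if it receives the empty list. Consider a fresh call on a region that is not stuck. Its \emph{round} consists of its subcalls, the subcalls of those that are not fresh, and so on. Thus each branch of a round ends, at the latest, with the next fresh call.

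\begin{claim}\label{cl:round}
Suppose that a fresh call on $Z$ computes the nonempty list $\List=(X_1,\ldots,X_m)$ in Step~\ref{st:fill}. Then each call in its round has the form $\Term(D,\cdot,\List|D)$, where $D$ is a component of $Z\setminus(X_1\cup\dots\cup X_j)$ for some $j\in[m]$. If this call is fresh, then $D$ is a component of $Z\setminus W(Z)$.
\end{claim}

\begin{proof}
The direct subcalls have this form with $j=1$. Suppose that $\Term(C,\cdot,\List|C)$ has this form and is not fresh, and let $X_i$ be the first cut that meets $C$. Then $C$ is a component of $Z\setminus(X_1\cup\dots\cup X_{i-1})$, and the only choice is $X_i\cap C$. So the subcalls are on components $D$ of $Z\setminus(X_1\cup\dots\cup X_i)$, with lists $(\List|C)|D=\List|D$. For the last assertion, if $\List|D$ is empty then $D$ avoids all the cuts, so it remains a component when all of them are deleted.
\cqed\end{proof}

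By Claim~\ref{cl:round} and Lemma~\ref{lem:cuts}, the regions in a round have boundaries of size at most $\rho$. Any other call is an initial call or a subcall of a fresh call on a stuck region. Such a call is fresh, and its boundary has size at most $k$. Hence $|N(C)|\leq\rho$ holds in every call. Choices are nonempty and have at most $\rho$ vertices, so the recursion terminates and an extension $\mu$ always exists. Thus the algorithm produces a term unless it rejects.

The last assertion of Claim~\ref{cl:round} shows that the regions at which a round ends do not depend on the labels. This is the reason for the following bound, which holds for rejecting runs as well.

\begin{claim}\label{cl:count}
The algorithm makes $\Oh_k(n^3)$ distinct calls.
\end{claim}

\begin{proof}
A \emph{seed} is either $V(G)$ or a set $C\setminus\{v\}$, where $v\in C$ and $C$ is a stuck region that Step~\ref{st:choose} found without rejecting. There are at most $1+k2^kn^2$ seeds. To each seed we associate a forest of regions. Its roots are the components of the seed. A stuck region has no children, and the children of any other region $Z$ are the components of $Z\setminus W(Z)$. Assign to each node $Z$ the set $Z$ if it is stuck, and the set $W(Z)$ otherwise. These sets are nonempty and pairwise disjoint, so the forest has at most $n$ nodes.

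By Claim~\ref{cl:round} and induction, the region of every fresh call is a node of one of these forests. A boundary has at most $(2\rho)!=\Oh_k(1)$ labellings, so there are $\Oh_k(n^3)$ fresh calls.

A call on $D$ that is not fresh lies in the round of a fresh call on some $Z$, and $D$ meets $W(Z)$. Within this round it is determined by the index $j\leq 3^\rho$ from Claim~\ref{cl:round}, one vertex of $D\cap W(Z)$, and its labelling. As $|W(Z)|\leq\rho3^\rho$, each round contains $\Oh_k(1)$ such calls.
\cqed\end{proof}

\paragraph*{Correctness and length.}
By induction on $|C|$, every candidate builds $G_C$ labelled by $\lambda$. Indeed, the graphs $G_D$ have no edges between labelled vertices, so the join in Step~\ref{st:build}(b) is allowed. It builds the graph on $C\cup N(C)$ formed by the edges with an end in $C\setminus X$, labelled by $\mu$. Step~\ref{st:build}(c) adds exactly the remaining edges of $G_C$ and leaves the labelling $\lambda$.

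The sets $X$ used within one candidate, at all levels of the recursion, partition $C$. Each of them accounts for $\Oh(\rho)$ operators other than edge operators, if we charge the labels introduced in Step~\ref{st:build}(a) to the subcall. Every edge is added once. So the candidate has length $\Oh(\rho|C|+|E(G_C)|)$. The output is therefore a construction term for $G$ with at most $2\rho$ labels and length $\Oh(k^2n)$.

\paragraph*{Invariance.}
An isomorphism $\phi\colon G\to G'$ maps a call $(C,\lambda,\List)$ to the call $(\phi(C),\lambda\circ\phi^{-1},\phi(\List))$. Leftmost separators are unique, and the order in Step~\ref{st:fill} depends only on labels. So $\phi$ also maps the list, the choices, the extensions and the subcalls of the first call bijectively to those of the second. Consequently, if the run on $G$ does not reject, then every call made on $G'$ is the image of a call made on $G$, and the run on $G'$ does not reject either. By induction on $|C|$, and because joins are sorted, corresponding calls have the same set of candidates. Hence the two runs output the same term.

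\paragraph*{Running time.}
Step~\ref{st:fill} consists of at most $3^\rho$ flow computations with at most $\rho$ augmentations each, so it takes time $\Oh_k(n)$. There are $\Oh_k(n)$ fresh calls on stuck regions, and each forms $\Oh_k(n)$ candidates. Every other call forms $\Oh_k(1)$ candidates. By Claim~\ref{cl:count}, there are $\Oh_k(n^3)$ candidates in total.

A call is specified by $\Oh_k(1)$ vertex names and labels: its labelled boundary, the least vertex of its region, and its list. If results are stored in a trie whose nodes are arrays, a lookup takes time $\Oh_k(1)$ and an insertion takes time $\Oh_k(n)$. The terms joined in one candidate have total length $\Oh(k^2n)$, and radix sort orders them in time $\Oh_k(n)$~\cite{AHU}. So each candidate is formed, and compared with the best one so far, in time $\Oh_k(n)$. The total is $\Oh_k(n^4)=2^{\Oh(k^2\log k)}\cdot n^4$.
\end{proof}

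\subsection{Consequences of Theorem~\ref{thm:term}}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Apply Theorem~\ref{thm:term} to both graphs, and suppose that neither is rejected. Isomorphic graphs receive equal terms, and equal terms build isomorphic graphs. So it suffices to compare the two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose that Theorem~\ref{thm:term} yields a term $\term$. Each vertex of the graph built by $\term$ is forgotten exactly once. Numbering the vertices by the positions of their forget operators gives a graph $\canon(G)$ on $[n]$ that depends only on $\term$. In Step~\ref{st:build}(c), annotate each operator $\mathfrak{f}_i$ with the vertex $\mu^{-1}(i)$, and ignore annotations when comparing terms. The annotations in $\term$ then give an isomorphism from $G$ to $\canon(G)$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have derived fixed-parameter canonization for graphs of bounded treewidth from two facts: deleting cuts keeps boundaries small, and few regions have no cuts.

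Two questions remain about this approach. The factor $2^{\Oh(k^2\log k)}$ comes from labelling boundaries of size $\rho$, and $\rho$ is quadratic because Lemma~\ref{lem:stuck} needs weight more than $k$ on up to $4k$ vertices. Can a different rule for cuts work with $\rho=\Oh(k)$? This could give the dependence $2^{\Oh(k\log k)}$ asked for in~\cite{LPPS}. As for the polynomial factor, two powers of $n$ come from trying every vertex of every stuck region. Can this be made cheaper without reintroducing clique separator decompositions?

\end{document}
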